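# Sharp stability of the Lewis–Vogel theorem in BMO

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Among bounded domains whose surface measure grows no faster than that of a hyperplane, only balls have a constant Poisson kernel. This is a theorem of Lewis and Vogel [LV2, LV3]. Preiss and Toro [PT] showed that if the kernel is close to a constant in $L^\infty$, then the domain is close to a ball and its boundary is Reifenberg flat. Here we prove that closeness in BMO is enough, and that the growth condition can be relaxed to uniform integrability. We also show that the distance to a sphere is linear in the size of the perturbation, at every location and scale.

Throughout, $n\ge2$ and $\Omega\subset\mathbb R^{n+1}$ is a bounded domain which contains $0$ and is regular for the Dirichlet problem. (Regularity is implicit in [PT]; without it one could puncture a ball.) We assume that $\sigma=\mathcal H^n|_{\partial\Omega}$ is finite and that the harmonic measure with pole $0$ is $\omega=h\sigma$. We write $B_r=B(0,r)$ and $\sigma_n=\mathcal H^n(\partial B_1)$. The flatness $\theta(Q,r)$ and the BMO norm $\|\cdot\|_*$ are defined in Section 2.

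**Theorem 1.1 ([PT]).** *Suppose that*
$$\sup_{0<r<1}\ \sup_{Q\in\partial\Omega}r^{-n}\sigma(B(Q,r))<\infty. \tag{1.1}$$
*For each small $\delta>0$ there is $\varepsilon>0$ such that, if $\sup|\log h|<\varepsilon$, then $\partial\Omega$ is $\delta$-Reifenberg flat and $\Omega$ is within Hausdorff distance $O(\varepsilon)$ of a ball.*

We replace (1.1) by the following condition:
$$\text{the functions } Q\mapsto r^{-n}\omega(B(Q,r)),\ 0<r<1,\ \text{ are uniformly integrable with respect to }\omega. \tag{1.2}$$

**Theorem 1.2.** *There are $\varepsilon_n>0$ and $C$, depending only on $n$, with the following property. Dilate $\Omega$ so that $\sigma(\partial\Omega)=\sigma_n$. If (1.2) holds and $\|\log h\|_*\le\varepsilon\le\varepsilon_n$, then $B_{1-C\varepsilon}\subset\Omega\subset B_{1+C\varepsilon}$, the boundary is Ahlfors regular with constant $C$, and*
$$\theta(Q,r)\le C(\varepsilon+r)\quad(Q\in\partial\Omega,\ 0<r\le1),\qquad \|\vec n-\mathrm{id}\|_*\le C\varepsilon .$$
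*Here $\vec n$ is the outer unit normal and $\mathrm{id}(P)=P$.*

This goes beyond Theorem 1.1 in three ways.

First, no pointwise bound on $h$ is assumed. BMO is the scale on which the Poisson kernel and the normal correspond in the work of Kenig and Toro [KT1, KT2], but there Reifenberg flatness is a hypothesis. In the local problem that hypothesis cannot simply be deleted [AMT]. It was removed in [BEGTZ] by using the kernels of both sides of the boundary.

Second, when $\|\log h\|_*$ is small, (1.2) follows from (1.1) and also from an $L^2(\sigma)$ bound on the density ratios. It is moreover necessary for the conclusion (Corollary 5.3). It cannot be omitted, because of the pseudospheres of [LV1]. Its role is that of the Smirnov condition in the plane; see [Z] for the planar Serrin problem. The rigidity theorems we know in higher dimensions assume either a uniform growth bound [LV3, FZ] or some regularity, for instance at a point of contact with the inscribed ball [BCL]. So Theorem 1.2 appears to be new even for constant $h$.

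Third, the rate is linear, and this is optimal (Example 5.5). The proof in the arXiv version of [PT] gives flatness of order $\varepsilon^{1/12}$. Other quantitative results concern planar domains and Hölder norms [AM], or the Fraenkel asymmetry of $C^{1,\alpha}$ domains [P].

Section 2 fixes notation and states the main theorem in its precise form. In Section 3 we bound the gradient of the Green function by the harmonic extension of the kernel, prove a comparison principle with an error term, and trap $\partial\Omega$ in a thin annulus. In Section 4 we carry this information down to all scales. Section 5 treats the normal, condition (1.2), and sharpness.

The overall plan is that of [LV2, PT]. The use of a $P$-function together with the isoperimetric inequality appears in [EP, P]. The linearization in Section 4 is modelled on [AC, D], and comparison principles with errors are used for almost minimizers in [DS].

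## 2. Preliminaries

Constants $C,c$ depend only on $n$ unless we say otherwise. Let $\alpha_n$ be the volume of the unit ball of $\mathbb R^n$, let $d(X)=\operatorname{dist}(X,\partial\Omega)$, and let $\omega^X$ be harmonic measure with pole $X$. By regularity, every ball $B=B(Q,r)$ with $Q\in\partial\Omega$ has positive $\omega$-measure, hence positive $\sigma$-measure. The $\sigma$-average of $f$ over $B$ is denoted by $f_B$ or $f_{Q,r}$.

**Definition 2.1.** With $D$ the Hausdorff distance, set
$$\theta(Q,r)=\inf_L r^{-1}D[\partial\Omega\cap B(Q,r),\,L\cap B(Q,r)],$$
where $L$ ranges over the hyperplanes through $Q$. The boundary is *$\delta$-Reifenberg flat* if $\theta(Q,r)\le\delta$ for all $Q\in\partial\Omega$ and all $r$ below some fixed radius.

**Definition 2.2.** For $f\in L^1(\sigma)$, $\|f\|_*$ is the infimum of the $\lambda>0$ such that
$$\int_B\exp(|f-f_B|/\lambda)\,d\sigma\le2\sigma(B)\quad\text{for all balls $B$ centered on }\partial\Omega.$$

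We use this exponential form because $\sigma$ is not assumed to be doubling. One always has $\|f\|_*\le3\|f\|_\infty$. If $\sigma$ is doubling, the John–Nirenberg inequality makes $\|\cdot\|_*$ equivalent to the usual BMO norm, with constants depending on the doubling constant.

From now on $\sigma(\partial\Omega)=\sigma_n$. Let $G$ be the Green function with pole $0$, extended by zero, and put
$$u=\sigma_nG,\qquad k=\sigma_nh.$$
Thus $k$ has average $1$ on $\partial\Omega$. Away from the pole, $u$ is continuous, subharmonic and locally in $W^{1,2}$, and $\Delta u=k\sigma$. If $B$ has radius $r$ and $2B$ omits the pole, testing this equation with cutoffs gives
$$\int_Bk\,d\sigma\le Cr^{n-1}\sup_{2B}u,\qquad \int_B|\nabla u|^2\le Cr^{n-1}\sup_{2B}u^2. \tag{2.1}$$

Since $\sigma$ is finite, $\Omega$ has finite perimeter [EG]. Hence $D\chi_\Omega=\nu\sigma$, where $\nu$ is the inner normal on the reduced boundary and $\nu=0$ elsewhere. Let $\varphi\in W^{1,2}$ be continuous, with compact support omitting the pole, and let $\xi$ be a smooth vector field. Mollifying $\varphi$ gives
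$$\int\varphi k\,d\sigma=-\int_\Omega\nabla u\cdot\nabla\varphi,\qquad \int_\Omega\operatorname{div}(\varphi\xi)=-\int\varphi\,\xi\cdot\nu\,d\sigma. \tag{2.2}$$
So if $V$ is harmonic near the support of $\varphi$,
$$\int_\Omega\nabla(u-V)\cdot\nabla\varphi=-\int\varphi\,(k-\nabla V\cdot\nu)\,d\sigma. \tag{2.3}$$

Fix
$$q=8n,\qquad p=q+1,\qquad \beta=(n-1)/n.$$
If $p\varepsilon\le1/2$, then $|e^{\pm t}-1|^p\le C\varepsilon^pe^{|t|/\varepsilon}$ for all real $t$. Take $t=\log k-(\log k)_B$. If $\|\log h\|_*\le\varepsilon$ with $\varepsilon$ small, we find first that $k_B=(1+O(\varepsilon))\exp((\log k)_B)$, and then that
$$\int_B\Big(\Big|\frac k{k_B}-1\Big|+\Big|\frac{k_B}k-1\Big|\Big)^p d\sigma\le C\varepsilon^p\sigma(B) \tag{2.4}$$
for every ball $B$ centered on $\partial\Omega$.

For $0<\kappa\le1$ the radial solutions have the profile
$$\Phi_\kappa(s)=\frac{(1-\kappa s)^{1-n}-1}{(n-1)\kappa}\quad(s<1/\kappa),\qquad (\Phi_\kappa')^\beta=1+(n-1)\kappa\Phi_\kappa. \tag{2.5}$$
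Note that $\Phi_\kappa(s)\ge s$. For $\Omega=B_1$ the function $u$ is the positive part of $U_0(X)=\Phi_1(1-|X|)$.

**Theorem 2.3.** *Assume (1.2) and $\|\log h\|_*\le\varepsilon$, where $0<\varepsilon\le\varepsilon_n$. Then:*

*(a) $B_{1-C\varepsilon}\subset\Omega\subset B_{1+C\varepsilon}$.*

*(b) For every $Q\in\partial\Omega$ and $0<r\le1$ there is $z$ with $|z-Q|=1$ such that*
$$B(z,1-C\varepsilon r)\cap B(Q,r)\subset\Omega\cap B(Q,r)\subset B(z,1+C\varepsilon r).$$
*In particular $\theta(Q,r)\le C(\varepsilon+r)$.*

*(c) $C^{-1}r^n\le\sigma(B(Q,r))\le Cr^n$ for the same $Q$ and $r$.*

Theorem 1.2 is the combination of Theorems 2.3 and 5.2. The hypotheses of Theorem 2.3 are in force from here through Theorem 5.2, and we decrease $\varepsilon_n$ as needed.

## 3. Rough geometric properties

The Main Lemma and Lemmas 3.1–3.3 use neither the position of the pole nor our normalizations. They remain valid after translating or dilating $\Omega$ and multiplying $u$ by a constant, with $k$ always defined by $\Delta u=k\sigma$ away from the pole.

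**Main Lemma.** *For every open ball $B$ and every $P\in\partial\Omega\cap B$,*
$$\limsup_{X\to P,\ X\in\Omega}\Big(|\nabla u(X)|-\int_Bk\,d\omega^X\Big)\le0.$$

This extends the Main Lemma of [PT]. The proof is different. It uses the classical device of comparing a solution with its translates, here averaged over all directions.

**Proof.** Choose $B'=B(P,s)$ so that the closure of $3B'$ lies in $B$ and omits the pole. For $0<t<s$ and $X\in2B'$ set
$$v_t(X)=\frac1{\alpha_nt}\int_{\mathbb S^n}\big(u(X+te)-u(X)\big)_+\,d\mathcal H^n(e).$$
This function is continuous. It is subharmonic in $\Omega\cap2B'$, because there $u(\cdot+te)$ is subharmonic and $u$ is harmonic. Since $\int_{\mathbb S^n}(a\cdot e)_+\,d\mathcal H^n(e)=\alpha_n|a|$, we have $v_t\to|\nabla u|$ pointwise in $\Omega\cap2B'$ as $t\to0$.

At $Q\in\partial\Omega\cap2B'$ we have $u(Q)=0$, and the formula for spherical means of a subharmonic function gives
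$$v_t(Q)=\Theta_t(Q):=\frac1t\int_0^t\frac1{\alpha_n\rho^n}\int_{B(Q,\rho)}k\,d\sigma\,d\rho .$$
For small $t$ the same formula shows that $\Theta_t$ is continuous on all of $\partial\Omega$.

A set of finite $\mathcal H^n$-measure has upper density at most $1$ at almost all of its points [EG, §2.3]. Together with differentiation of measures, this gives $\limsup_{t\to0}\Theta_t\le k$ almost everywhere. By (1.2) and convexity, the $\Theta_t$ are uniformly integrable with respect to $\omega$. By Harnack's inequality the same holds for each $\omega^X$. Let $0\le\varphi\le1$ be continuous, supported in $B$, and equal to $1$ on $2B'$. Then
$$\limsup_{t\to0}\int\varphi\Theta_t\,d\omega^X\le\int_Bk\,d\omega^X. \tag{3.1}$$

The function $z_t(X)=\big(v_t(X)-\int\varphi\Theta_t\,d\omega^X\big)_+$ is subharmonic in $\Omega\cap2B'$ and vanishes continuously on $\partial\Omega\cap2B'$. Extended by zero, it is therefore subharmonic in $2B'$. Moreover
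$$\|z_t\|_{L^2(2B')}\le\|v_t\|_{L^2(2B')}\le C\|\nabla u\|_{L^2(3B')}.$$
Hence $z_t\le A$ on $\overline{B'}$, with $A$ independent of $t$.

It follows that $z_t\le A\psi$ in $\Omega\cap B'$, where $\psi$ is the Perron solution in $\Omega\cap B'$ with boundary data $|\cdot-P|/s$. Letting $t\to0$ and using (3.1), we obtain
$$|\nabla u(X)|\le\int_Bk\,d\omega^X+A\psi(X).$$
Finally $\psi(X)\to0$ as $X\to P$, because $P$ is a regular point. ∎

Now let $B$ be a ball centered on $\partial\Omega$ with $k_B=1$ and $\sigma(B)\le M$, and let $0<\kappa\le1$. In $\Omega$ define
$$H(X)=\int_B(k-1)_+\,d\omega^X,\qquad Z=\big(|\nabla u|^\beta-1-(n-1)\kappa u-H\big)_+,\qquad v=\Phi_\kappa^{-1}(u). \tag{3.2}$$
Extend $Z$ and $v$ by zero. Then $0\le v\le u$, and $v$ is continuous, with value $1/\kappa$ at the pole. In the next three lemmas the constants may depend on $M$.

**Lemma 3.1.** *Away from the pole, $Z$ is continuous and subharmonic in $B$, and*
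$$|\nabla v|\le(1+Z)^2(1+H)^2\quad\text{in }\Omega. \tag{3.3}$$
*If $X\in\Omega$ and the pole is not in $B(X,d(X)/2)$, then*
$$H(X)\le C\varepsilon\big(d(X)^{1-n}/u(X)\big)^{1/q}. \tag{3.4}$$

**Proof.** In $\mathbb R^{n+1}$, the power $|\nabla u|^{(n-1)/n}$ is subharmonic wherever $u$ is harmonic [SW]. So $Z$ is subharmonic in $\Omega$ away from the pole. Since $\int_Bk\,d\omega^X\le1+H(X)$ and $s^\beta\le\max(s,1)$, the Main Lemma shows that $Z$ tends to $0$ at every point of $\partial\Omega\cap B$. This proves the first assertion.

By (2.5),
$$|\nabla v|^\beta=\frac{|\nabla u|^\beta}{1+(n-1)\kappa u}\le1+H+Z.$$
As $1/\beta\le2$, this gives (3.3).

For (3.4), Harnack's inequality gives $G(X,\cdot)\le Au$ on $\partial B(X,d(X)/4)$, where $A=Cd(X)^{1-n}/u(X)$. By the maximum principle the inequality persists outside that ball. Near $\partial\Omega$, the function $Au-G(X,\cdot)$ is thus nonnegative, harmonic in $\Omega$, and zero off $\Omega$. It is therefore subharmonic, which means that $\omega^X\le Ak\sigma$. By Jensen's and Hölder's inequalities and (2.4),
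$$H(X)^q\le A\int_B|k-1|^qk\,d\sigma\le CA\varepsilon^q.\qquad∎$$

Although $\nabla v$ may be unbounded, $v$ is Lipschitz up to an error of order $\varepsilon$.

**Lemma 3.2.** *Let either $E=E'=\mathbb R^{n+1}$, or $E=B(Q,1/2)$ and $E'=B(Q,1/4)$ with $Q\in\partial\Omega$. Suppose that in $\Omega\cap E$, away from the pole,*
$$d\le1,\qquad v\le M,\qquad Z\le M,\qquad H\le M\varepsilon(d^{1-n}/v)^{1/q}.$$
*Then for $X,Y\in E'$,*
$$|v(X)-v(Y)|\le|X-Y|\sup_{[X,Y]}(1+Z)^2+C\varepsilon.$$

**Proof.** Let $\gamma=2/q=1/(4n)$. Since $d^{1-n}/v\ge1/M$, (3.3) gives $|\nabla v^{1+\gamma}|\le Cd^{-(n-1)\gamma}$. Integrate along the segment from a point of $\Omega\cap E'$ to a nearest boundary point; this segment lies in $E$. We get $v^{1+\gamma}\le Cd^{1-(n-1)\gamma}$, and hence $v\le Cd^{1/2}$ in $\Omega\cap E'$.

Substituting $d\ge cv^2$ in the bound for $H$ yields $H\le C\varepsilon v^{-1/4}$. Thus, for some $A=A(n,M)$,
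$$|\nabla v|\le(1+Z)^2(1+A\varepsilon v^{-1/2})\quad\text{in }\Omega\cap E'.$$
Let $\Psi(s)=\int_0^s(1+A\varepsilon t^{-1/2})^{-1}dt$. The function $\Psi(v)$ is continuous, vanishes off $\Omega$, and has gradient at most $(1+Z)^2$ in $\Omega\cap E'$. Since $0\le v-\Psi(v)\le2A\varepsilon\sqrt v$, the lemma follows. ∎

The next lemma controls $\Omega$ from outside. It is proved by the truncation method of De Giorgi and Stampacchia, and it needs no prior density or nondegeneracy estimate.

**Lemma 3.3.** *Let $D$ be an open set whose closure omits the pole, and let $V$ be harmonic near $\overline D$. Suppose that*
$$|\Omega\cap D|+\int_Dk^{-p}d\sigma+\sup_D|\nabla V|\le M,\qquad \big\|(|\nabla V|-k)_+\big\|_{L^p(D,\sigma)}\le\tau,$$
*where $\tau>0$. If $u\le V$ on $\overline\Omega\cap\partial D$, then $u\le V+C\tau$ on $\overline\Omega\cap D$.*

**Proof.** Let $f=u-V$ and $m(\lambda)=|\{f>\lambda\}\cap\Omega\cap D|$. Fix $\lambda,s>0$. Put $g=s^{-1}\min\{(f-\lambda)_+,s\}$ on $\overline\Omega\cap D$, and $g=0$ on the rest of $\overline\Omega$. The set $\{f\ge\lambda\}\cap\overline\Omega\cap\overline D$ is a compact subset of $D$. So $g$ is the restriction to $\overline\Omega$ of a function admissible in (2.2) and (2.3). Write
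$$J=\int_\Omega|\nabla g|,\qquad S=\int g\,d\sigma.$$

Since $\nabla f\cdot\nabla g=s|\nabla g|^2\ge0$, (2.2) gives
$$\int gk\,d\sigma=-\int_\Omega(\nabla f+\nabla V)\cdot\nabla g\le MJ.$$
By Hölder's inequality,
$$S\le\Big(\int gk\,d\sigma\Big)^{\frac p{p+1}}\Big(\int gk^{-p}d\sigma\Big)^{\frac1{p+1}}\le CJ^{\frac p{p+1}}.$$
By (2.3) and $0\le g\le1$,
$$s\int_\Omega|\nabla g|^2=\int g(\nabla V\cdot\nu-k)\,d\sigma\le\tau S^{1-\frac1p}\le C\tau J^{\frac{p-1}{p+1}}.$$
Since $J^2\le m(\lambda)\int_\Omega|\nabla g|^2$, we deduce
$$J^{\frac{p+3}{p+1}}\le C\tau\,m(\lambda)/s.$$

The Sobolev inequality for the BV function $g\chi_\Omega$ gives $m(\lambda+s)^{n/(n+1)}\le C(J+S)$. Consequently $m(\lambda+s)^{n/(n+1)}\le CJ^{p/(p+1)}$; when $J>1$ this holds simply because $m\le M$. Altogether,
$$m(\lambda+s)\le C\big(\tau\,m(\lambda)/s\big)^\gamma,\qquad \gamma=\frac{(n+1)p}{n(p+3)}.$$
Here $\gamma>1$, because $p>3n$.

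Take $\lambda_i=A\tau(2-2^{-i})$. Then $m(\lambda_{i+1})\le C(2^{i+1}m(\lambda_i)/A)^\gamma$. If $A=A(n,M)$ is large, this forces $m(\lambda_i)\to0$. Hence $f\le2A\tau$ on $\overline\Omega\cap D$, by continuity. ∎

We can now treat the largest scale.

**Lemma 3.4.** *Part (a) of Theorem 2.3 holds, and*
$$u\ge U_0-C\varepsilon\ \text{ in }\mathbb R^{n+1},\qquad u\le U_0+C\varepsilon\ \text{ on }\overline\Omega. \tag{3.5}$$

**Proof.** The isoperimetric inequality gives $|\Omega|\le|B_1|$. So $d\le1$ in $\Omega$, and there is $Q_0\in\partial\Omega$ with $|Q_0|\le1$.

In (3.2) take $\kappa=1$ and a ball $B\supset\overline\Omega$. Near $0$ the function $u-U_0$ is harmonic, so $|\nabla u|^\beta=|X|^{1-n}+O(|X|)$ and $Z$ is bounded. The singularity of $Z$ at $0$ is therefore removable. Since $Z$ has compact support in $B$, the maximum principle gives $Z\equiv0$.

If $0\in B(X,d(X)/2)$, then $H(X)\le CH(0)\le C\varepsilon$ by Harnack's inequality and (2.4). Together with (3.4) and $v\le\min(1,u)$, this verifies the hypotheses of Lemma 3.2 on $\mathbb R^{n+1}$. Thus
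$$|v(X)-v(Y)|\le|X-Y|+C\varepsilon\qquad\text{for all }X,Y. \tag{3.6}$$
As $v(0)=1$, it follows that $B_{1-C\varepsilon}\subset\Omega$. So $U_0\le C\varepsilon$ off $\Omega$. The function $f=u-U_0$ is harmonic in $\Omega$, and the maximum principle gives the first half of (3.5).

Let $X_0=Q_0/(2|Q_0|)$. By (3.6), $v(X_0)\le\frac12+C\varepsilon$, and so $f(X_0)\le C\varepsilon$. Harnack's inequality for $f+C\varepsilon$ in $B_{3/4}$ gives $f\le C\varepsilon$ on $\overline{B_{1/2}}$.

Now apply Lemma 3.3 with $D=\{|X|>1/2\}$ and $V=U_0+C\varepsilon$. On $\partial\Omega$ we have $|\nabla V|=|X|^{-n}\le1+C\varepsilon$, so (2.4) allows $\tau=C\varepsilon$. This proves the second half of (3.5). In particular $U_0\ge-C\varepsilon$ on $\overline\Omega$, which gives $\Omega\subset B_{1+C\varepsilon}$. ∎

## 4. Fine geometric properties

We compare $u$ with radial solutions rather than linear ones, so that the curvature of the sphere does not enter the error. For a unit vector $e$ and small $r>0$ let
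$$\ell_{r,e}(X)=\frac{1-|rX-e|}r,\qquad U_{r,e}=\Phi_r(\ell_{r,e}).$$
Thus $\ell_{r,e}$ is the signed distance to a sphere of radius $1/r$ through the origin. In $B_2$ the function $U=U_{r,e}$ is harmonic, $U(0)=0$, and
$$\|U-X\cdot e\|_{C^2(B_2)}\le Cr,\qquad |\nabla U|^\beta=1+(n-1)rU. \tag{4.1}$$
Also $U_{sr,e}(X)=s^{-1}U_{r,e}(sX)$. Fix $r_n\le1/10$ so small that $|\nabla U-e|\le1/10$ in $B_2$ whenever $r\le r_n$.

**Definition 4.1.** Let $Q\in\partial\Omega$ and $r\le r_n$. We say that $u$ is *$\delta$-round at $(Q,r)$* if, for some unit vector $e$,
$$(U_{r,e}-\delta)_+\le\frac{u(Q+rX)}{r\,k_{Q,r}}\le(U_{r,e}+\delta)_+\qquad\text{for }X\in B_2.$$

In the *rescaled picture* we write $u$ for the middle term, $\Omega$ for $(\Omega-Q)/r$, $\sigma$ for its surface measure, and $k$ for $k(Q+r\,\cdot)/k_{Q,r}$. Then $0\in\partial\Omega$ and $k_{B_1}=1$. By Lemma 3.4 the pole lies outside $B_3$. With $U=U_{r,e}$ and $f=u-U$, roundness says exactly that
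$$f\ge-\delta\ \text{ in }B_2,\qquad f\le\delta\ \text{ on }\overline\Omega\cap B_2.$$
In particular $|U|\le\delta$ on $\partial\Omega\cap B_2$.

**Lemma 4.2.** *Let $u$ be $\delta$-round at $(Q,r)$, with $\delta\le1/10$. In the rescaled picture,*
$$\sigma(B_1)+\int_{B_1}|\nabla u|^2\le C,\qquad \big\|k-|\nabla U|\big\|_{L^p(B_1,\sigma)}\le C(\varepsilon+r\delta), \tag{4.2}$$
$$\sigma(B_s)\ge cs^n,\qquad |k_{B_s}-1|\le Cs^{-n}\varepsilon\qquad(10\delta\le s\le1), \tag{4.3}$$
*and for $\varphi\in C_c^\infty(B_1)$,*
$$\int\varphi\,(k-\nabla U\cdot\nu)\,d\sigma=\int_\Omega f\Delta\varphi+\int f\,\nabla\varphi\cdot\nu\,d\sigma=O(\delta\|\varphi\|_{C^2}). \tag{4.4}$$

**Proof.** Since $\sigma(B_1)=\int_{B_1}k\,d\sigma$, (4.2) follows from (2.1), (2.4) and (4.1).

If $x\perp e$ and $|x|<s/2$, then $x+se/2\in\Omega$ and $x-se/2\notin\Omega$. So the projection of $\partial\Omega\cap B_s$ onto $e^\perp$ covers a disc of radius $s/2$. This and (2.4) give (4.3).

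Finally, (4.4) follows from (2.3) and the second formula of (2.2). ∎

**Lemma 4.3.** *There are $\eta\in(0,1)$ and $c_0\in(0,r_n]$, depending only on $n$, with the following property. If $r\le c_0$, $\delta\le c_0$, $\varepsilon\le c_0\delta$, and $u$ is $\delta$-round at $(Q,r)$, then $u$ is $\delta$-round at $(Q,\eta r)$.*

We first deduce the main theorem from this lemma.

**Proof of Theorem 2.3.** Part (a) is in Lemma 3.4. Let $Q\in\partial\Omega$, $r_0=c_0$ and $e=-Q/|Q|$. Then $|Q+e|\le C\varepsilon$, and
$$r_0U_{r_0,e}\big((X-Q)/r_0\big)=U_0(X-Q-e)=U_0(X)+O(\varepsilon)\quad\text{in }B(Q,2r_0).$$
By (a) and the projection argument above, $\sigma(B(Q,r_0))\ge c$. So $k_{Q,r_0}=1+O(\varepsilon)$ by (2.4). Hence (3.5) shows that $u$ is $\delta$-round at $(Q,r_0)$ with $\delta=C\varepsilon$. We may take $C\ge1/c_0$, and then choose $\varepsilon_n$ so that $\delta\le\min(c_0,\eta/10)$.

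By Lemma 4.3, $u$ is $\delta$-round at $(Q,\eta^ir_0)$ for all $i\ge0$. Using (4.3) for the intermediate radii, we conclude that
$$u\text{ is $C\varepsilon$-round at }(Q,r)\text{ for all }Q\in\partial\Omega\text{ and }0<r\le r_0. \tag{4.5}$$
For $r\le r_0$ this gives the inclusions in (b), with $z=Q+e$ and $e$ the direction at scale $r$. It also gives (c), by (4.2) and (4.3). For $r_0\le r\le1$, (b) follows from (a), and (c) is immediate.

Finally, let $L$ be the hyperplane through $Q$ orthogonal to $z-Q$. By the inclusions, the two parts of $B(Q,r)$ at distance more than $C(\varepsilon+r)r$ from $L$ lie in $\Omega$ and in its exterior, respectively. Hence $\theta(Q,r)\le C(\varepsilon+r)$. ∎

**Proof of Lemma 4.3.** Let $\eta\le1/40$ be a dimensional constant, to be chosen at the end. The constants $C,C_1,C_2$ below do not depend on $\eta$. If no $c_0$ works, there is a sequence of counterexamples with
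$$r_j\to0,\qquad\delta_j\to0,\qquad\varepsilon_j/\delta_j\to0.$$
We pass to the rescaled pictures and rotate so that $e=e_{n+1}$. We write $X=(x,t)$ and mostly omit the index $j$. There are numbers $a_j\to0$ such that, within $B_2$,
$$\{t\ge a_j\}\subset\Omega\subset\{t>-a_j\}.$$

Define $H,Z,v$ by (3.2) with $B=B_1$ and $\kappa=r$. With $\ell=\ell_{r,e}$, put
$$w_j=(u-U)/\delta,\qquad g_j=(v-\ell)/\delta.$$
By the mean value theorem for $\Phi_r$, we have $w_j=(1+O(r))g_j$ in $B_2$. The $w_j$ are harmonic in $\Omega\cap B_2$ and bounded there by $1$. Along a subsequence, both $w_j$ and $g_j$ therefore converge locally uniformly in $B_2\cap\{t>0\}$ to a harmonic function $w$ with $|w|\le1$.

*Step 1: the gradient estimate.* Since $Z$ is subharmonic in $B_1$ and $Z\le1+|\nabla u|$, (4.2) gives $Z\le C$ in $B_{7/8}$.

If $X\in B_1$ and $U(X)>2\delta$, then $B(X,U(X)/4)\subset\Omega\cap B_2$. Interior estimates give $|\nabla f(X)|\le C\delta/U(X)$. By (4.1),
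$$Z(X)\le C|\nabla f(X)|+C\delta\le C\delta/U(X).$$
Also $Z=0$ where $U<-\delta$. Thus $Z\le C\delta/|U|$ throughout $B_{7/8}$, and so $\int_{B_{7/8}}Z^{1/2}\le C\delta^{1/2}$.

The local maximum principle for nonnegative subharmonic functions holds with every positive exponent [GT, Theorem 9.20]. With exponent $1/2$ it gives $Z\le C\delta$ in $B_{3/4}$. Since $Z=0$ for $t\le-a_j$, comparison with a harmonic function in a half ball improves this to
$$Z\le C\delta(|t|+a_j)\quad\text{in }B_{1/2}.$$

By (3.4) and $v\le u\le C$, Lemma 3.2 applies with $E=B_{1/2}$. Let $s>0$, and suppose that $X=(x,t)$ and $Y=X+s\nabla\ell(X)$ both lie in $B_{1/4}$. Since $|Y-X|=s=\ell(Y)-\ell(X)$, we obtain, uniformly in $X$ and $s$,
$$g_j(Y)-g_j(X)\le Cs(|t|+s)+o(1). \tag{4.6}$$

*Step 2: the even extension of $w$ is harmonic in $B_{1/4}$.* Let $\varphi\in C_c^\infty(B_{1/4})$ be nonnegative and even in $t$.

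Since $\nabla\ell\to e$, we may let $j\to\infty$ and then $s\to0$ in (4.6). This gives $\partial_tw\le Ct$ in $B_{1/4}\cap\{t>0\}$. As $\partial_t\varphi=O(|t|)$, Green's formula yields
$$\int_{\{t>s\}}w\Delta\varphi=\int_{\{t=s\}}(\varphi\,\partial_tw-w\,\partial_t\varphi)\,dx\le C_\varphi s.$$
Hence $\int_{\{t>0\}}w\Delta\varphi\le0$.

For the opposite inequality, first use (4.4) with a cutoff equal to $1$ on $B_{1/4}$. Since $\|k-1\|_{L^1(B_1,\sigma)}\to0$, $\nabla U\to e$ and $|\nu|\le1$, we get
$$\int_{B_{1/4}}|\nu-e|^2d\sigma\le2\int_{B_{1/4}}(1-e\cdot\nu)\,d\sigma\to0.$$
Also $\partial_t\varphi\to0$ uniformly on $\partial\Omega$. Therefore $\int w_j\nabla\varphi\cdot\nu\,d\sigma\to0$. Now (4.4) and (4.2) give
$$\int_\Omega w_j\Delta\varphi\ge\delta^{-1}\int\varphi\,(k-|\nabla U|)\,d\sigma-o(1)\ge-o(1).$$
By dominated convergence, $\int_{\{t>0\}}w\Delta\varphi\ge0$.

So the even extension of $w$ is weakly harmonic, hence harmonic. Let $L(X)=w(0)+\nabla w(0)\cdot X$. Then $\partial_tL=0$, and
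$$|L|\le C_1,\qquad |w-L|\le C_1|X|^2\qquad\text{in }B_{1/8}.$$

*Step 3: the lower bound.* For $X\in B_{2\eta}$ take $s=3\eta$ in (4.6). For large $j$, the point $Y$ lies in $B_{5\eta}\cap\{t\ge\eta/2\}$, where $g_j\to w$ uniformly. Moreover $L(Y)=L(X)+o(1)$. Hence $g_j(X)\ge L(X)-C\eta^2-o(1)$, and so
$$w_j\ge L-C\eta^2-o(1)\quad\text{in }B_{2\eta}. \tag{4.7}$$

*Step 4: the upper bound.* Let $D=\{|x|<1/10,\ |t|<2\eta\}$, so that $\overline D\subset B_{1/8}$. With $A=100(C_1+1)$, define the harmonic polynomial
$$\psi=L+A(|x|^2-nt^2)+4(n+1)A\eta^2.$$
On $\overline D$ we have $\psi\ge L+A(|x|^2+4\eta^2)$. Thus $\psi\ge1$ on the lateral boundary of $D$, and $\psi>w$ on its closed top face. The bottom face misses $\overline\Omega$ for large $j$. So for large $j$,
$$u\le V:=U+\delta\psi\quad\text{on }\overline\Omega\cap\partial D.$$

On $\partial\Omega\cap D$ we have $\nabla U\cdot\nabla\psi\to0$ uniformly, because $\nabla U\to e$ and $\partial_t\psi=-2nAt$. Hence $|\nabla V|=|\nabla U|+o(\delta)$ there. By (2.4) and (4.2), Lemma 3.3 applies with a dimensional $M$ and with $\tau=o(\delta)$. It gives
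$$w_j\le\psi+o(1)\le L+C\eta^2+o(1)\quad\text{on }\overline\Omega\cap B_{2\eta}. \tag{4.8}$$

*Step 5: the new direction.* Since $w_j(0)=0$, (4.7) and (4.8) imply $|w(0)|\le C\eta^2$. Let $e'$ be the unit vector in the direction of $e+\delta\nabla w(0)$. As $\nabla w(0)\perp e$, we have $e'=e+\delta\nabla w(0)+O(\delta^2)$.

The derivative of
$$U_{r,e}=\frac{(1-2rX\cdot e+r^2|X|^2)^{(1-n)/2}-1}{(n-1)r}$$
with respect to the quantity $X\cdot e$ is $1+O(r)$. Therefore $U_{r,e'}=U+\delta\nabla w(0)\cdot X+o(\delta)$ in $B_2$. For large $j$ it follows that
$$u-U_{r,e'}\ge-C_2\eta^2\delta\ \text{ in }B_{2\eta},\qquad u-U_{r,e'}\le C_2\eta^2\delta\ \text{ on }\overline\Omega\cap B_{2\eta}.$$
By (4.3), $k_{B_\eta}=1+o(\delta)$. After rescaling by $\eta$, the original function is thus $(C_2\eta+o(1))\delta$-round at $(Q,\eta r)$. With $\eta=\min\{1/40,\,1/(2C_2)\}$, this contradicts the choice of the sequence. ∎

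## 5. Applications

Let $\mathcal Mk(Q)=\sup_{r>0}k_{Q,r}$. By the Besicovitch covering theorem, $\mathcal M$ is bounded on $L^s(\sigma)$ for every $s>1$, with no doubling assumption.

To estimate the normal we use a Rellich identity. Such identities were brought into the study of harmonic measure in [JK]; see also [KT2]. We include a proof of the one we need. For a vector $a$, let $T(a)=|a|^2I-2a\otimes a$.

**Lemma 5.1.** *We have $|\nu|=1$ $\sigma$-almost everywhere. For every smooth vector field $\xi$ with compact support omitting the pole,*
$$\int_\Omega T(\nabla u):D\xi=\int k^2\,\xi\cdot\nu\,d\sigma.$$

**Proof.** By Theorem 2.3(b), both $\Omega$ and its complement have positive lower density at every boundary point. So $\sigma$-almost every point belongs to the reduced boundary [EG, §5.8], and $\sigma=|D\chi_\Omega|$. By (4.5),
$$u(Y)\le C\,\mathcal Mk(Q)\,|Y-Q|\qquad(Q\in\partial\Omega,\ |Y-Q|\le r_0). \tag{5.1}$$

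Let $Q$ be a point of the reduced boundary which is a Lebesgue point of $k$ and has $\mathcal Mk(Q)<\infty$. By (5.1) and (2.1), the functions $u(Q+sX)/s$ are precompact in $L^1_{\rm loc}$ as $s\to0$. By De Giorgi's blow-up theorem [EG, §5.7], every limit vanishes on $\{X\cdot\nu(Q)<0\}$ and has Laplacian $k(Q)\mathcal H^n|_{\nu(Q)^\perp}$. It then differs from $k(Q)(X\cdot\nu(Q))_+$ by an entire harmonic function vanishing on a half space. Hence
$$u(Q+sX)/s\to k(Q)(X\cdot\nu(Q))_+\quad\text{in }L^1_{\rm loc}. \tag{5.2}$$

Let $\rho_s$ be a radial mollifier and $u_s=\rho_s*u$. Since $\operatorname{div}T(\nabla u_s)=-2\Delta u_s\nabla u_s$, for small $s$ we have
$$\int T(\nabla u_s):D\xi=2\int\big[\rho_s*(\xi\cdot\nabla u_s)\big]\,k\,d\sigma.$$
By (5.2), the bracket tends to $\frac12k\,\xi\cdot\nu$ almost everywhere. By (5.1), it is bounded by $C\|\xi\|_\infty\mathcal Mk$. Since $k\,\mathcal Mk\in L^1(\sigma)$ and $\nabla u_s\to\nabla u$ in $L^2$ on the support of $\xi$, we may let $s\to0$. ∎

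**Theorem 5.2.** *Under the hypotheses of Theorem 2.3,*
$$\|\vec n-\mathrm{id}\|_{L^2(\sigma)}+\|\vec n-\mathrm{id}\|_*\le C\varepsilon.$$
*In particular, $\Omega$ is a $C\varepsilon$-chord arc domain in the sense of [PT].*

**Proof.** Let $Q\in\partial\Omega$ and $r\le r_0$. By (4.5) we may work in the rescaled picture with $\delta=C\varepsilon$. Put $N=\nabla U$.

Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{3/4}$. Since $|k-N\cdot\nu|\le(k-N\cdot\nu)+2\big|k-|N|\big|$, (4.2) and (4.4) give
$$\int\zeta^2|k-N\cdot\nu|\,d\sigma\le C\varepsilon.$$
Now test (2.3) with $\zeta^2f$ and use $|f|\le C\varepsilon$ on $\overline\Omega\cap B_2$. We obtain
$$\int_{\Omega\cap B_{3/4}}|\nabla f|^2\le C\varepsilon^2. \tag{5.3}$$

Next write $T(\nabla f)=T(\nabla u)-2T(\nabla u,N)+T(N)$, where $T(a,b)=(a\cdot b)I-a\otimes b-b\otimes a$. In $B_1$, in the sense of distributions,
$$\operatorname{div}T(\nabla u,N)=-Nk\sigma,\qquad \operatorname{div}T(N)=0.$$
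So Lemma 5.1 and (2.2) give, for $\xi$ compactly supported in $B_1$,
$$\int_\Omega T(\nabla f):D\xi=\int\Big[(k^2-|N|^2)\,\xi\cdot\nu-2(k-N\cdot\nu)\,\xi\cdot N\Big]d\sigma.$$
Take $\xi=\varphi N$, where $\varphi\in C_c^\infty(B_{3/4})$ is nonnegative and equals $1$ on $B_{1/2}$. The integrand on the right becomes
$$\varphi\Big[(N\cdot\nu)(k-|N|)^2-k\,\big||N|\nu-N\big|^2\Big].$$
By (4.2) and (5.3), $\int_{B_{1/2}}k\,\big||N|\nu-N\big|^2d\sigma\le C\varepsilon^2$. By (2.4), $\sigma(B_1\cap\{k<1/2\})\le C\varepsilon^2$. Therefore
$$\int_{B_{1/2}}\big|\nu-N/|N|\big|^2d\sigma\le C\varepsilon^2.$$

Return to the original variables, with $z=Q+e$. At a boundary point $P$ we have $N/|N|=(z-P)/|z-P|$ and $|z-P|=1+O(\varepsilon r)$. Since $\vec n=-\nu$,
$$\int_{B(Q,r/2)}|\vec n(P)-P+z|^2\,d\sigma(P)\le C\varepsilon^2r^n.$$
For $r=r_0$ we may take $|z|\le C\varepsilon$, and a covering argument gives the $L^2$ bound. With Theorem 2.3(c), it follows that $\vec n-\mathrm{id}$ has mean oscillation at most $C\varepsilon$ on every ball centered on $\partial\Omega$. As $\sigma$ is now known to be doubling with a dimensional constant, the John–Nirenberg inequality gives the bound for $\|\cdot\|_*$.

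At scales $r\le\varepsilon$, both $\theta(Q,r)$ and the mean oscillation of $\vec n$ are at most $C\varepsilon$. The separation property is contained in Theorem 2.3(b). This proves the last assertion. ∎

We no longer assume (1.2), and we compare it with conditions on $\sigma$ alone.

**Corollary 5.3.** *Let $s>1$ and $\|\log h\|_*\le\min\{\varepsilon_n,\frac{s-1}{2s}\}$. The following are equivalent:*

*(i) condition (1.2);*

*(ii) $\partial\Omega$ is Ahlfors regular with a constant depending only on $n$;*

*(iii) condition (1.1);*

*(iv) $\displaystyle\sup_{0<r<1}\int\big(r^{-n}\sigma(B(Q,r))\big)^s\,d\sigma(Q)<\infty$.*

**Proof.** Theorem 2.3 gives (i)⇒(ii), and (ii)⇒(iii)⇒(iv) is clear.

Assume (iv), and let $s'=s/(s-1)$. By Definition 2.2, $k\in L^{2s'}(\sigma)$, so $k\,\mathcal Mk\in L^{s'}(\sigma)$. For every Borel set $E$ and $0<r<1$,
$$\int_Er^{-n}\omega(B(Q,r))\,d\omega\le C\int_Ek\,\mathcal Mk\cdot r^{-n}\sigma(B(Q,r))\,d\sigma\le C_\Omega\|k\,\mathcal Mk\|_{L^{s'}(E,\sigma)}.$$
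The right side is finite and independent of $r$. Since $h>0$ almost everywhere, it tends to $0$ with $\omega(E)$. This is (i). ∎

Taking $s=2$ shows that Theorem 1.2 contains Theorem 1.1. Letting $\varepsilon\to0$ in Theorem 2.3(a) gives the following strengthening of the Lewis–Vogel theorem.

**Corollary 5.4.** *Suppose that $\omega$ is a constant multiple of $\sigma$. Then $\Omega$ is a ball centered at $0$ if and only if the functions $r^{-n}\sigma(B(\cdot,r))$, $0<r<1$, are uniformly integrable with respect to $\sigma$.*

**Example 5.5 (the linear rate is optimal).** For an integer $m\ge2$ and small $\varepsilon$, let
$$\psi_m=m^{-1}\operatorname{Re}(x_1+ix_2)^m,\qquad W=U_0+\varepsilon\psi_m.$$
In $B_{1+1/m}$ we have $|\psi_m|\le3/m$ and $|\nabla\psi_m|\le3$. So $W$ decreases strictly along rays in this ball and is negative on its boundary. Hence $\Omega=\{W>0\}\cap B_{1+1/m}$ is a smooth domain with Green function $W/\sigma_n$. Its boundary is the radial graph
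$$|X|=1+\varepsilon\psi_m(X/|X|)+O(\varepsilon^2/m).$$
On it, $\sigma_nh=|\nabla W|=1+O(\varepsilon)$ uniformly in $m$. Thus $\|\log h\|_*\le C\varepsilon$, and our normalization only requires a dilation by $1+O(\varepsilon)$.

For $m=2$, the oscillation of $|X|$ on $\partial\Omega$ is at least $c\varepsilon$. The field $\vec n-\mathrm{id}$ has mean zero by symmetry, and its part tangent to the sphere is $-\varepsilon\nabla_{\mathbb S^n}\psi_2+O(\varepsilon^2)$. So Theorem 2.3(a) and Theorem 5.2 are sharp.

For $m\ge\varepsilon^{-2}$, let $Q$ and $Q_\pm$ be the boundary points in the directions $e_1$ and $(\cos\frac\pi m,\pm\sin\frac\pi m,0,\dots,0)$. Then
$$\tfrac12(Q_++Q_-)-Q=-(2\varepsilon+O(\varepsilon^2))\,m^{-1}e_1.$$
A hyperplane through $Q$ within Hausdorff distance $\varepsilon/m$ of $\partial\Omega$ in $B(Q,4/m)$ would have normal $\pm e_1+O(\varepsilon)$. One of $Q_\pm$ would then be at distance greater than $\varepsilon/m$ from it, which is impossible. Hence $\theta(Q,4/m)\ge\varepsilon/4$.

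Since $m$ can be arbitrarily large, the factor $\varepsilon$ in Theorem 2.3(b) cannot be replaced by $o(\varepsilon)$. This remains true if one restricts to scales below a radius depending on $\varepsilon$ and $n$.
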